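# Counting Derivations in Two Steps: Multiplicity Equivalence Is Decidable for Context-Free Grammars of Finite Index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is decidable whether two context-free grammars of finite index give every word the same number of derivation trees. In particular, language equivalence is decidable for unambiguous grammars of finite index. The result allows rational weights and assumes no determinism, no marker symbols and no bound on the number of turns. Our set-up resembles the two-step semantics that Achilleos and Chalki (2023) use for counting complexity classes. We first evaluate a test to a combination of strings and only then count derivations. Between the two steps, we modify the test so that unwanted derivations cancel.

**Keywords:** multiplicity equivalence, unambiguous grammars, finite index, two-step semantics

## 1 Introduction

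In this paper, we ask when two recursive definitions describe the same counting function. Our set-up resembles the two-step semantics of Achilleos and Chalki [1], which builds on that of Gastin and Monmege [11]. There, a least-fixed-point formula is first evaluated to a collection of strings, and a number is extracted afterwards. Computations are kept apart by recording their histories. In [1] this separation serves to capture complexity classes. We study a decision problem that is not considered there.

Since the work of Chomsky and Schützenberger [6], a context-free grammar has been read as a system of fixed-point equations whose solution counts the derivation trees of each word. The *multiplicity equivalence problem* asks whether two grammars define the same counting function. Its decidability is a long-standing open question [3, 10]. It contains the equivalence problem for unambiguous grammars, which is also open [7, 17].

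A grammar has *finite index*, or is *non-expansive*, if no nonterminal derives a sentential form with two copies of itself. These grammars describe arbitrary nestings of two-sided linear recursions, and they generate the derivation-bounded languages of Ginsburg and Spanier [12]. For example,
$$S\to TS\mid T,\qquad T\to aTa\mid bTb\mid aa\mid bb$$
counts the factorisations of a word into even palindromes. A word can have many factors, and nothing in it marks their ends or centres. Counting is essential for decidability, since language equivalence is undecidable already for linear grammars [2].

**Our contribution.** We show that multiplicity equivalence is decidable for all grammars of finite index (Theorem 18). We do not settle the problem for unrestricted grammars.

Let $f$ be the difference of the two counting functions. We compute a bound on the length of a shortest word on which $f$ is non-zero. Section 3 defines tests, their two-step semantics, and finite linear-algebraic objects called $J$-obstructions, whose existence is decidable. Section 4 shows that a shortest witness of length at least $J$ yields a $J$-obstruction. Section 5 shows that there is no infinite obstruction. Its main step inserts a bounded number of states into a test so that the subtrees passing over these states cancel. Section 6 concludes by compactness.

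**Related work.** Multiplicity equivalence is decidable for finite automata [20] and for multitape automata [13, 24]. The latter result covers linear grammars that mark the centre of each word [3]. Raz [19] and Kuich [14] study other restricted families. Commutative images of grammars can be compared [21], and Balaji et al. [3] give complexity bounds for the letter-bounded case. For deterministic pushdown automata, equivalence was decided by Valiant [23] in the finite-turn case and by Sénizergues [22] in general. None of these results covers all grammars of finite index, or all unambiguous ones.

Several of our tools are borrowed. Substituting matrices for letters is standard in identity testing [5, 24], and Makarov [17] explains why it does not by itself decide equivalence of grammars. Rank bounds obtained by cutting a derivation at a node go back to Nisan [18]; see also [16]. Lemma 15 combines Cohn's inverse weak algorithm [8] with Lewin's Schreier bases [15]. Lemma 10 imitates the construction of associated primes as maximal annihilators.

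## 2 Preliminaries

### 2.1 Polynomials and series

Let $\Sigma$ be a finite alphabet and $\mathbb K$ a field containing $\mathbb Q$. We write $F=\mathbb K\langle\Sigma\rangle$ for the algebra of non-commutative polynomials and $F_i$ for its homogeneous part of degree $i$. We put $\deg0=-\infty$. For a graded subspace $I$, let $I_i=I\cap F_i$ and $I_{\le m}=\bigoplus_{i\le m}I_i$. The two-sided ideal generated by $\gamma$ is $(\gamma)$.

A *series* is a function $p:\Sigma^*\to\mathbb K$, which we extend linearly to $F$. The set of series is $\hat F$. For a word $u$, the series $up$ maps $uw$ to $p(w)$ and all other words to $0$. The series $pu$ is defined symmetrically. Given matrices $M_a$ for $a\in\Sigma$, we write $M_w$ for their product along $w$.

### 2.2 Grammars of finite index

A *weighted grammar* is a context-free grammar with rational weights on its rules, in which every word has finitely many derivation trees. We assume that useless nonterminals have been removed. The weight of a tree is the product of the weights of its rules. We write $[\![A]\!](w)$ for the total weight of the trees with root $A$ and yield $w$.

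**Definition 1.** A weighted grammar has *finite index* if no nonterminal $A$ derives a sentential form with two occurrences of $A$.

Equivalently, the derivation trees have bounded Strahler number. That is, they do not contain arbitrarily high complete binary trees as minors [9].

**Lemma 2.** Given two weighted grammars of finite index, one can compute a weighted grammar with nonterminals $V$, start symbol $S$, and levels $\mathrm{lv}:V\to\{1,\dots,h\}$, such that:

(a) every rule has the form $A\to a$ or $A\to BB'$;

(b) in a rule $A\to BB'$, both $\mathrm{lv}(B)$ and $\mathrm{lv}(B')$ are at most $\mathrm{lv}(A)$, and at least one is smaller;

(c) on non-empty words, $[\![S]\!]$ is the difference of the series of the two grammars.

*Proof.* Convert both grammars to Chomsky normal form, absorbing the finitely many $\varepsilon$-derivations and chains of unit rules into the weights. This replaces nodes by binary trees of bounded size, deletes subtrees and contracts edges. Strahler numbers therefore stay bounded.

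Take the disjoint union of the grammars. Give a new symbol $S$ the rules of both start symbols, negating the weights of the second. Finally, number the strongly connected components of the dependency graph in topological order. If $A\to BB'$ had all three symbols in one component, then $A$ would derive two copies of itself. ∎

We fix such a grammar and put $n=|V|$ and $f=[\![S]\!]$. Property (b) has the following consequence.

> **(★)** In a tree whose root has level at most $j$, no two nodes of level $j$ have disjoint yields.

### 2.3 Two tools from linear algebra

For $m\ge1$, let $Z_a=\sum_{p\in\mathbb Z/m}\xi_{p,a}E_{p,p+1}$. Here the $E_{p,q}$ are matrix units and the $\xi_{p,a}$ are commuting indeterminates. Define $Z'_a$ likewise, with fresh indeterminates $\xi'_{p,a}$.

**Lemma 3.** Let $s\le m$. Each of the matrices
$$\sum_{|v|=s}c_vZ_v,\qquad \sum_{|u|+|v|=s}c_{u,v}\,Z_u\otimes (Z'_v)^{\mathsf T}$$
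is invertible over $\mathbb K(\xi,\xi')$, unless all its coefficients $c_v$, respectively $c_{u,v}$, are zero.

*Proof.* The first matrix is supported on a cyclic shift. In every row, distinct words contribute distinct monomials, so no entry on the shift vanishes. In the second matrix, the same argument applies to the part of highest degree in $\xi$. The determinant therefore has a non-zero part of highest degree. ∎

Let $H$ be a matrix of power series in a commuting variable $x$ over a field. Its *McMillan degree* $\delta(H)$ is the least $s$ such that $H=H(0)+xX(I-xY)^{-1}X'$, for constant matrices $X,Y,X'$ with $Y$ of size $s\times s$. We use the following standard facts [4].

- Both $\delta(H+H')$ and $\delta(HH')$ are at most $\delta(H)+\delta(H')$.
- If $H(0)$ is invertible, then $\delta(H^{-1})=\delta(H)$.
- The degree of a block matrix is at least that of each block and at most the sum over its blocks.
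- If $H=\sum_iH^{(i)}x^i$, then the block Hankel matrix $(H^{(i+i'-1)})_{i,i'\ge1}$ has rank at most $\delta(H)$.

## 3 Tests with two-step semantics

### 3.1 The semantics of tests

**Definition 4.** A *test* consists of a finite set $Q$ of states, a *time* $d(q)\in\mathbb Z$ for each state, and matrices $M_a\in\mathbb K^{Q\times Q}$. We require that $M_a(p,q)\ne0$ only if $d(p)<d(q)$. The *intermediate semantics* of a pair of states is the polynomial
$$\langle p,q\rangle=\sum_w M_w(p,q)\,w .$$
Its *concrete semantics* at a nonterminal $A$ is the number $[\![A]\!](\langle p,q\rangle)$.

The degree of $\langle p,q\rangle$ is at most $d(q)-d(p)$. We write $\mathrm{top}(p,q)$ for its homogeneous part of exactly that degree. This is the sum over the paths in which every transition advances time by one.

Let $z$ be homogeneous of degree $d(q)-d(p)\ge1$. To *join $p$ to $q$ by $z$* is to add a separate path from $p$ to $q$ for each word of $z$, weighted by its coefficient.

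**Definition 5.** A *split test* has its states partitioned into $L,\Omega,R$. Every transition between different parts goes from $L$ to $\Omega$ or from $\Omega$ to $R$. The test is *$j$-opaque* if
$$[\![A]\!](\langle p,q\rangle)=0\quad\text{for all }p\in L,\ q\in R,\ \mathrm{lv}(A)\le j .$$
It is *opaque* if it is $h$-opaque.

### 3.2 Histories

We expand concrete values as sums over *histories*. A history is a derivation tree whose yield is cut into consecutive blocks, some of which carry a path of a test. Its weight is the product of its rule weights and transition weights.

The *type* of a node records its nonterminal and the blocks of its first and last letters. When these letters lie on paths, it also records the source state of the first and the target state of the last. We say that the node *begins* and *ends* in these blocks and states. We use two observations.

**Cutting.** Declare some types *special*, and cut a history at its first special node in preorder. This gives a context and a subhistory. The types of the nodes of the context depend only on the context and the type of its hole. Hence, once the context is fixed, the subhistory ranges over *all* subhistories of that type.

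**Crossing.** Suppose that a block carries a path from $L$ to $R$ in a split test. Exactly one of its letters enters $\Omega$, and exactly one leaves $\Omega$. The *crossing node* is the lowest node whose yield contains both letters. Its left child ends in $\Omega$, and its right child begins in $\Omega$. If its yield lies within the block, then it begins in $L$ and ends in $R$.

### 3.3 Obstructions

The next definition uses the computable function $\sigma$ supplied by Lemma 7.

**Definition 6.** Let $J\in\mathbb N\cup\{\infty\}$. A *$J$-obstruction* over $\mathbb K$ is a graded subspace $\mathfrak r=\bigoplus_{i\le J}\mathfrak r_i$ of $F$ with the following properties.

**(O1)** $1\notin\mathfrak r$. For $i<J$ and $\zeta\in F_i$, we have $\zeta\in\mathfrak r$ if and only if $\zeta a\in\mathfrak r$ for all $a\in\Sigma$.

**(O2)** $uz^{\sigma(k)}\in\mathfrak r$ for all words $u$, all $k\ge1$ and all $z\in F_k$ such that $|u|+k\sigma(k)\le J$.

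**(O3)** Take an opaque split test with at most $J$ states and times in $[0,J]$, and put $N=n|\Omega|+1$. There are no $p_1,\dots,p_N\in L$ and $q_1,\dots,q_N\in R$ such that
$$\mathrm{top}(p_i,q_{i'})\in\mathfrak r\ \text{ for } i>i',\qquad \mathrm{top}(p_i,q_i)\notin\mathfrak r\ \text{ for all } i .$$

## 4 A long shortest witness yields an obstruction

In this section $\mathbb K=\mathbb C$ and $f\neq0$. Let $\ell$ be the least length of a word $w$ with $f(w)\neq0$. We use the matrices $Z_a,Z'_a$ of size $m=\ell$ and work over $\mathbb C(\xi,\xi')((t))$.

**Lemma 7.** From the grammar and $k\ge1$ one can compute $\sigma(k)$, without knowing $\ell$, such that $f(uz^{\sigma(k)}v)=0$ whenever $z\in F_k$ and $|uv|+k\sigma(k)=\ell$.

*Proof.* Take a weighted automaton with a state $o$ and one loop through $o$ for every word of length $k$, weighted by its coefficient in $z$. Let $Q$ be its state set and $M_a$ its matrices. Then $\sum_wM_w(o,o)w=\sum_jz^j$. Abbreviate
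$$\bar u=t^{|u|}Z_u\otimes I,\qquad \tilde v=t^{|v|}I\otimes(Z'_v)^{\mathsf T}.$$
With $u,v$ ranging over non-empty words and $w$ over all words, define
$$
\begin{aligned}
Y_A&=\textstyle\sum[\![A]\!](w)\,x^{|w|}M_w, &
G_{A,q}&=\textstyle\sum[\![A]\!](uw)\,x^{|w|}M_w(o,q)\,\bar u,\\
U_A&=\textstyle\sum[\![A]\!](u)\,\bar u, &
G'_{A,q}&=\textstyle\sum[\![A]\!](wv)\,x^{|w|}M_w(q,o)\,\tilde v,\\
U'_A&=\textstyle\sum[\![A]\!](v)\,\tilde v, &
H_A&=\textstyle\sum[\![A]\!](uwv)\,x^{|w|}M_w(o,o)\,\bar u\tilde v .
\end{aligned}
$$
A rule $A\to BB'$ contributes its weight times the following terms:
$$
\begin{aligned}
\text{to }Y_A:&\quad Y_BY_{B'},\\
\text{to }G_{A,q}:&\quad U_BG_{B',q}+\textstyle\sum_pY_{B'}(p,q)\,G_{B,p},\\
\text{to }G'_{A,q}:&\quad U'_{B'}G'_{B,q}+\textstyle\sum_pY_B(q,p)\,G'_{B',p},\\
\text{to }H_A:&\quad U_BH_{B'}+U'_{B'}H_B+\textstyle\sum_qG_{B,q}G'_{B',q}.
\end{aligned}
$$
Terminal rules contribute polynomials of degree at most one in $x$.

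By Lemma 2(b), the entries of the $Y_A$ are found by solving one scalar linear system per level. The $G$, the $G'$ and the $H$ are then found from three more linear systems. Each has at most $n|Q|$ unknown blocks of size $m^2$, with coefficients acting on the left.

All these systems have coefficient matrix $I$ modulo $(x,t)$, and $U_A,U'_A$ do not depend on $x$. The rules of Section 2.3 therefore give
$$\delta(H_S)\le cm^2,$$
where $c$ is computable from the grammar and $k$, and is independent of $m$ and $z$.

Suppose that some $j\ge1$ satisfies $f(uz^jv)\ne0$ for non-empty $u,v$ with $|uv|+jk=\ell$. Take the largest such $j$. Let $H^{(i)}$ be the coefficient of $x^i$ in $H_S$. By the minimality of $\ell$, the matrix $t^{i-\ell}H^{(i)}$ has no pole at $t=0$. Its value there is zero for $i>jk$, and is invertible for $i=jk$ by Lemma 3.

Scale the rows and columns of $(H^{(i+i'-1)})_{1\le i,i'\le jk}$ by the corresponding powers of $t$, and set $t=0$. The result is block anti-triangular with an invertible anti-diagonal. Hence $jk\,m^2\le cm^2$, and $j\le c$.

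Put $\sigma(k)=c+3$. Expanding the first and last copies of $z$ into words covers the case of empty $u$ or $v$. ∎

For $i\le\ell$, define
$$\mathfrak r_i=\{\zeta\in F_i : f(\zeta v)=0\text{ for all words } v \text{ of length }\ell-i\}.$$

**Lemma 8.** For $J\le\ell$, the spaces $\mathfrak r_0,\dots,\mathfrak r_J$ satisfy (O3).

*Proof.* Suppose that states $p_i,q_{i'}$ violate (O3). Let $T$ be the block matrix whose block in row $i'$ and column $i$ is
$$T_{i'i}=\sum_v f(\langle p_i,q_{i'}\rangle v)\,t^{|v|}Z_v .$$
Put $e=d(q_{i'})-d(p_i)$. The matrix $t^{e-\ell}T_{i'i}$ has no pole at $t=0$, and its value there is
$$\sum_{|v|=\ell-e}f(\mathrm{top}(p_i,q_{i'})\,v)\,Z_v .$$
This is zero for $i>i'$ and invertible for $i=i'$. The factors $t^{e-\ell}$ amount to scaling rows and columns, so $T$ has rank $Nm$.

Now expand $T_{i'i}$ over histories with two blocks: a path from $p_i$ to $q_{i'}$, followed by $v$. Declare two kinds of nodes special:

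- those that begin in $L$ and end in $R$;
- those that begin in $\Omega$ and end in the second block.

Either the crossing node is of the first kind, or its right child is of the second kind. So every history can be cut at its first special node. Cuts of the first kind contribute zero, by opacity. Cuts of the second kind give
$$T_{i'i}=\sum_{A\in V,\ \omega\in\Omega}\Big(\sum_{v'\ne\varepsilon}[\![A]\!](\langle\omega,q_{i'}\rangle v')\,t^{|v'|}Z_{v'}\Big)\,O_{A,\omega,i},$$
where $O_{A,\omega,i}$ is the sum over contexts and does not depend on $i'$. Thus $T$ has rank at most $n|\Omega|m<Nm$, a contradiction. ∎

**Proposition 9.** If $f\ne0$ and $J\le\ell$, then there is a $J$-obstruction over $\mathbb C$.

*Proof.* The spaces $\mathfrak r_i$ satisfy (O1) by definition, (O2) by Lemma 7, and (O3) by Lemma 8. ∎

## 5 There is no infinite obstruction

Throughout this section, suppose that $\mathfrak r$ is an $\infty$-obstruction over a field $\mathbb K\supseteq\mathbb Q$. By (O1), it is a right ideal. We construct an opaque test that violates (O3). The constants in this section need not be computable.

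### 5.1 An ideal of negligible polynomials

We first find polynomials that can be added to a test at no cost, because a suitable prefix sends them into $\mathfrak r$.

**Lemma 10.** There is a graded two-sided ideal $P$, with $1\notin P$, such that:

**(P1)** $z^{\sigma(k)}\in P$ for all $k\ge1$ and $z\in F_k$.

**(P2)** For every homogeneous $\mu\notin P$ and every $m$, there is a homogeneous $\theta$ with $\theta\mu\notin\mathfrak r$ and $\theta P_{\le m}\subseteq\mathfrak r$.

**(P3)** For every homogeneous $\gamma\notin P$, there is $K\ge1$ such that $\mu\cdot(\gamma)_K\not\subseteq P$ for all homogeneous $\mu\notin P$.

*Proof.* Call a graded two-sided ideal $I$ *attained* if, for every $m$, some homogeneous $\theta\notin\mathfrak r$ satisfies $\theta I_{\le m}\subseteq\mathfrak r$. By (O2), the ideal generated by the powers in (P1) is attained with $\theta=1$. The union of a chain of attained ideals is attained, since $F_{\le m}$ has finite dimension. Let $P$ be a maximal attained ideal containing these powers. Then $1\notin P$, and (P1) holds.

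For homogeneous $\mu\notin P$, maximality gives a number $m(\mu)$ such that no homogeneous $\theta\notin\mathfrak r$ satisfies $\theta\,(P+(\mu))_{\le m(\mu)}\subseteq\mathfrak r$.

For (P2), choose a homogeneous $\theta_0\notin\mathfrak r$ with $\theta_0P_{\le m+m(\mu)}\subseteq\mathfrak r$. There are words $u,v$ with $\deg(u\mu v)\le m(\mu)$ and $\theta_0u\mu v\notin\mathfrak r$. Take $\theta=\theta_0u$.

For (P3), put $K=\max(1,m(\gamma))$. Given $\mu$, take $\theta$ from (P2) with $m=\deg\mu+K$. Then $\theta\mu\notin\mathfrak r$ and $\theta\mu P_{\le K}\subseteq\mathfrak r$. Hence $\theta\mu z\notin\mathfrak r$ for some homogeneous $z\in(\gamma)$ of degree at most $K$. By (O1), we may append letters until $z$ has degree $K$. Now $\mu z\notin P$, because $\theta P_{\le m}\subseteq\mathfrak r$. ∎

We fix $P$. For a sequence $z=(z_s)_{s\in\mathbb Z}$ of polynomials, write $z[s,e]=z_sz_{s+1}\cdots z_{s+e-1}$.

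**Lemma 11.** Let $\gamma$ and $K$ be as in (P3), and let $N_0\ge1$. There are integers $N_1\ge N_0$, $N_2\ge N_1$ and $N_3\ge N_1^3$, and sequences $z^1,z^2,z^3$ in $(\gamma)_K$, with the following property. For $i\in\{1,2,3\}$ and all $s_1,\dots,s_i$, the product
$$z^1[s_1,N_1]\cdots z^{i-1}[s_{i-1},N_{i-1}]\;z^i[s_i,e]$$
lies outside $P$ for $e=N_i$, and in $P$ for $e>N_i$.

*Proof.* We use sequences $z^i$ of period $b_i$, where $b_1=N_0$, $b_2=N_1$ and $b_3=N_1^3$. Successively, let $N_i$ be the largest $e$ for which the displayed product, with all $s_1,\dots,s_i$ zero, lies outside $P$ for some sequences of these periods. The maximum exists by (P1), applied to the product of one period. It is at least $b_i$, by $b_i$ applications of (P3).

Shifts preserve periods, so maximality proves the claim for $e>N_i$ and every choice of sequences.

Now fix $(s_1,s_2,s_3)$. The choices for which $z^1[s_1,N_1]z^2[s_2,N_2]z^3[s_3,N_3]\notin P$ form a non-empty Zariski-open subset of the vector space $(\gamma)_K^{\,b_1+b_2+b_3}$. Only finitely many shifts are distinct, and $\mathbb K$ is infinite, so these sets have a common point. At that point, the initial parts of the products also lie outside $P$. ∎

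### 5.2 Bridges

**Definition 12.** Let $\gamma$ be homogeneous of positive degree. Let $L$ and $R$ be tests with states $l\in L$ and $r\in R$, where $d(l)=0$ and $d(r)=\deg\gamma$. A *bridge for $\gamma$ of size at most $C$* is a split test on $L\sqcup\Omega\sqcup R$ that restricts to the given tests and satisfies:

- $|\Omega|\le C$, and $d(\omega)\ge-C$ for all $\omega\in\Omega$;
- $\mathrm{top}(p,q)\equiv\mathrm{top}(p,l)\,\gamma\,\mathrm{top}(r,q)\pmod P$ for all $p\in L$ and $q\in R$.

We call $\gamma$ a *$j$-separator* if there is a $C$ such that every $(L,l,R,r)$ has a $j$-opaque bridge for $\gamma$ of size at most $C$.

The bound $C$ must not depend on $L$ or $R$. Our goal is an $h$-separator outside $P$.

**Lemma 13.** Let $\gamma$ be a $j$-separator and $K\ge1$. Then all elements of $(\gamma)_K$ are $j$-separators, with a common bound $C$.

*Proof.* First consider $u\gamma v$, for words $u,v$. Extend $L$ by a path spelling $u$ from $l$, and extend $R$ by a path spelling $v$ into $r$. After shifting times by $|u|$, take a bridge for $\gamma$ between the free ends of these paths. Shift back, and move the added path states into $\Omega$.

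An element of $(\gamma)_K$ is a linear combination of at most $(K+1)|\Sigma|^K$ such products. Place their bridges in parallel, and multiply the transitions leaving $L$ by the respective coefficients. Each path from $L$ to $R$ uses exactly one bridge, so the polynomials $\langle p,q\rangle$ combine linearly. ∎

Let $z$ be a sequence in $(\gamma)_K$ and let $N\ge1$. We define the *ladder* of $z$ and $N$ as follows.

- The left part has states $l_\alpha$ at time $-K\alpha$, for $0\le\alpha<N$. For $\alpha\geq1$, join $l_\alpha$ to $l_{\alpha-1}$ by $z_{-\alpha}$.
- The right part has states $r_\beta$ at time $K(\beta+1)$, for $0\le\beta<N$. For $\beta\geq1$, join $r_{\beta-1}$ to $r_\beta$ by $z_\beta$.
- Between $l_0$ and $r_0$, place a bridge for $z_0$ from Lemma 13.

The ladder is $j$-opaque. It has at most $cN$ states, where $c=2K|\Sigma|^K+C$, and
$$\mathrm{top}(l_\alpha,r_\beta)\equiv z[-\alpha,\alpha+\beta+1]\pmod P. \tag{1}$$

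### 5.3 Three ladders impose few constraints

Let $j\ge1$, and suppose that $\gamma\notin P$ is a $(j-1)$-separator. Take $K$ from (P3), and $C,c$ as above. Apply Lemma 11 with $N_0>9nCc$. Form the three $(j-1)$-opaque ladders of $z^i$ and $N_i$, with middle parts $\Omega_i$.

Let $\mathcal I=\prod_{i=1}^3\{0,\dots,N_i-1\}$, ordered lexicographically. For $\rho\in\mathcal I$, let $|\rho|$ be the sum of its coordinates. Define the $\mathcal I\times\mathcal I$ matrix of polynomials
$$\Gamma_{\rho\kappa}=\langle l_{\alpha_1},r_{\beta_1}\rangle\,\langle l_{\alpha_2},r_{\beta_2}\rangle\,\langle l_{\alpha_3},r_{\beta_3}\rangle ,$$
where the $i$-th factor is taken in the $i$-th ladder, and
$$\rho=(\alpha_1,\beta_2,\alpha_3),\qquad\kappa=(N_1-1-\beta_1,\ N_2-1-\alpha_2,\ N_3-1-\beta_3).$$
Thus $\alpha_1,\beta_2,\alpha_3$ are the *row indices*, and $\beta_1,\alpha_2,\beta_3$ are the *column indices*. Note that the second ladder is transposed.

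Put $\Delta=K(N_1+N_2+N_3)$. Since $\alpha_i+\beta_i+1=N_i+\rho_i-\kappa_i$, the degree of $\Gamma_{\rho\kappa}$ is at most $\Delta+K|\rho|-K|\kappa|$. Let $\gamma_{\rho\kappa}$ be its part of exactly that degree. By (1) and Lemma 11,
$$\gamma_{\rho\kappa}\in P\ \text{ for }\rho>\kappa,\qquad\gamma_{\rho\rho}\notin P. \tag{2}$$

Let $\mathcal L,\mathcal R\subseteq\hat F^{\mathcal I}$. A tuple $a\in F^{\mathcal I}$ is *left-orthogonal* to $\mathcal L$ if $\sum_\rho(ug_\rho)(a_\rho)=0$ for all $g\in\mathcal L$ and all words $u$. A tuple $b\in F^{\mathcal I}$ is *right-orthogonal* to $\mathcal R$ if $\sum_\kappa(g_\kappa v)(b_\kappa)=0$ for all $g\in\mathcal R$ and all words $v$.

**Lemma 14.** There are $\mathcal L,\mathcal R\subseteq\hat F^{\mathcal I}$, with $|\mathcal L|+|\mathcal R|<|\mathcal I|$, such that
$$[\![A]\!]\Big(\sum_{\rho,\kappa}a_\rho\Gamma_{\rho\kappa}b_\kappa\Big)=0$$
whenever $\mathrm{lv}(A)\le j$, $a$ is left-orthogonal to $\mathcal L$, and $b$ is right-orthogonal to $\mathcal R$.

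*Proof.* Expand the expression over $\rho$, $\kappa$ and histories with five blocks. Block 0 is a word of $a_\rho$, blocks 1–3 are paths in the ladders, and block 4 is a word of $b_\kappa$.

The indices sit at the junctions between blocks. In order, these junctions carry $\alpha_1$, then $\beta_1,\alpha_2$, then $\beta_2,\alpha_3$, and finally $\beta_3$. An index is *inside* a node if the node has letters on both sides of its junction.

Call a node *closed* if it begins in the left part and ends in the right part of the same ladder. The special nodes are the closed nodes of level below $j$, together with the nine kinds in the table. A type that fits several kinds is assigned to the first.

| Kind | Begins in | Ends in | Inside indices | Parameters | Count |
|---|---|---|---|---|---|
| 1 | block 0 | $\Omega_1$ | $\alpha_1$ | $\beta_2,\alpha_3$ | $N_2N_3$ |
| 2 | block 0 | $\Omega_3$ | all but $\beta_3$ | $\beta_1,\alpha_2$ | $N_1N_2$ |
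| 3 | block 1 | $\Omega_3$ | $\beta_1,\alpha_2,\beta_2,\alpha_3$ | $\alpha_1,\beta_1,\alpha_2$ | $cN_1\cdot N_1^2N_2$ |
| 4 | block 2 | $\Omega_3$ | $\beta_2,\alpha_3$ | $\alpha_1$ | $cN_2\cdot N_1$ |
| 5 | $\Omega_2$ | block 3 | $\beta_2,\alpha_3$ | $\alpha_1$ | $cN_3\cdot N_1$ |
| 6 | block 1 | $\Omega_2$ | $\beta_1,\alpha_2$ | $\beta_3$ | $cN_1\cdot N_3$ |
| 7 | $\Omega_1$ | block 2 | $\beta_1,\alpha_2$ | $\beta_3$ | $cN_2\cdot N_3$ |
| 8 | $\Omega_1$ | block 4 | all but $\alpha_1$ | $\beta_2,\alpha_3$ | $N_2N_3$ |
| 9 | $\Omega_3$ | block 4 | $\beta_3$ | $\beta_1,\alpha_2$ | $N_1N_2$ |

*Every history has a special node.* Suppose not, and let $\nu_i$ be the crossing node of block $i$.

The children of $\nu_3$ are not of kinds 2, 3, 4 or 9. So $\nu_3$ is closed and therefore has level $j$. By (★), neither $\nu_1$ nor $\nu_2$ is closed.

The children of $\nu_1$ are not of kinds 1, 7 or 8. So $\nu_1$ begins in block 1 and ends in block 3. Its yield then contains that of $\nu_2$. As $\nu_2$ is not closed, it begins in block 1 or ends in block 3. One of its children is thus of kind 6 or 5, a contradiction.

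*The constraints.* Cut each history at its first special node. Closed nodes of level below $j$ contribute zero, because the ladders are $(j-1)$-opaque. For the other special types, the context does not depend on the inside indices. The sum over subhistories depends on no other indices.

For kinds 1–5, the *parameters* are the row indices outside the node and the column indices inside it. For each type and each value of the parameters, put a tuple $g$ into $\mathcal L$, defined as follows.

- If $\rho$ disagrees with the parameters, then $g_\rho=0$.
- Otherwise, $g_\rho(u')$ is the total weight of the subhistories of this type whose letters in block 0 spell $u'$. Their inside indices are given by $\rho$ and the parameters.

For kinds 3–5, only $u'=\varepsilon$ occurs.

Fix the context, the column $\kappa$, and the row indices outside the node. Let $u$ be the part of block 0 that lies in the context. The sum over the remaining row indices and all subhistories is a scalar multiple of $\sum_\rho(ug_\rho)(a_\rho)$, which is zero.

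For kinds 6–9, exchange rows with columns and block 0 with block 4. This defines $\mathcal R$, and these kinds also contribute zero.

*The number of constraints.* There are at most $nC$ choices for the nonterminal and the state in $\Omega_i$. The last column of the table counts the parameters and, for kinds 3–7, the state at the other end of the node. Since $N_2\ge N_1$ and $N_3\ge N_1^3$, each entry is at most $cN_2N_3$. Hence
$$|\mathcal L|+|\mathcal R|\le9nCc\,N_2N_3<N_1N_2N_3=|\mathcal I|.\qquad∎$$

### 5.4 Meeting the constraints with boundedly many states

**Lemma 15.** Let $\mathcal I$ be a finite linearly ordered set, let $(s_\rho)_{\rho\in\mathcal I}$ be integers, and let $\mathcal L\subseteq\hat F^{\mathcal I}$ be finite. For all but at most $|\mathcal L|$ indices $\iota\in\mathcal I$, there is a constant $C'$ with the following property.

Let $L$ be any test, with a state $l$ at time $0$. One can add at most $C'$ states, with times in $[-C',C']$, together with transitions into these states. One can then choose vectors $e_\rho$, supported on states of time at most $s_\iota-s_\rho$, such that for every $p\in L$ the polynomials
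$$a_\rho=\sum_qe_\rho(q)\,\langle p,q\rangle$$
satisfy:

(a) $a$ is left-orthogonal to $\mathcal L$;

(b) $a_\iota=\langle p,l\rangle$;

(c) $\deg a_\rho\le s_\iota-s_\rho-d(p)$, with strict inequality for $\rho<\iota$.

*Proof.* Write the elements of $\hat F^{\mathcal I}$ as infinite combinations of *monomials* $u\mathbf x_\rho$. Give such a monomial the *grade* $|u|+s_\rho$. Order the monomials by increasing grade, then by decreasing $\rho$, then lexicographically by $u$. This order is compatible with left multiplication, and every monomial has finitely many predecessors. Let $\mathrm{lm}(g)$ be the least monomial of $g\ne0$.

*Reducing the constraints.* Start with the list $\mathcal L$, discarding zeros whenever they appear. Suppose that two different members satisfy $\mathrm{lm}(g)=u\,\mathrm{lm}(g')$. Choose such a pair with $\mathrm{lm}(g)$ least, and subtract a multiple of $ug'$ from $g$ to cancel this monomial. Repeat, possibly forever.

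Each step increases $\mathrm{lm}(g)$ and preserves the left $F$-module generated by the list. Let $\mathcal B$ consist of the final non-zero values of the members that change only finitely often. The grades of the other members tend to infinity. Consequently, every element of $\mathcal L$ lies in $F\mathcal B$ up to an error of arbitrarily high grade.

No leading monomial of $\mathcal B$ is a left multiple of another. Otherwise the process would run forever, and from some point on it would only increase leading monomials below a fixed bound. This is impossible.

Choose any $\iota$ that is not the index of a leading monomial of $\mathcal B$. This excludes at most $|\mathcal L|$ indices.

*A basis.* Call a monomial *irreducible* if it is not a left multiple of a leading monomial of $\mathcal B$. Consider the irreducible monomials together with the elements $ug$, for words $u$ and $g\in\mathcal B$. Every monomial is the leading monomial of exactly one of these *basis elements*. Hence every $y\in\hat F^{\mathcal I}$ has a unique, possibly infinite, expansion in them. It uses only basis elements whose leading monomial is at least $\mathrm{lm}(y)$.

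*The new states.* Let $T$ be the set of monomials $\tau$ such that $u\tau$ is a leading monomial of $\mathcal B$ for some non-empty $u$. This set is finite and independent of $L$, and its members are irreducible. Add them as states, with $d(\tau)=s_\iota-\mathrm{grade}(\tau)$. This determines $C'$.

Let $M_a$ be the matrices of $L$, and let $\mathbf 1_q$ be the unit column vector of a state $q$. Define a linear map $\varphi:\hat F^{\mathcal I}\to\mathbb K^{L\sqcup T}$ by
$$\varphi(u\mathbf x_\iota)=M_u\mathbf 1_l,\qquad\varphi(\tau)=\mathbf 1_\tau\quad(\tau\in T),$$
and by $\varphi=0$ on all other basis elements. It vanishes in all sufficiently high grades, so it is well defined on infinite expansions. It sends a monomial of grade $k$ to a vector supported on times at most $s_\iota-k$.

Extend $M_a$ to $M_a^+$ by $M_a^+\mathbf 1_\tau=\varphi(a\tau)$. This adds only transitions into $T$, and all of them advance time.

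We claim that $\varphi(ay)=M_a^+\varphi(y)$ for all letters $a$. It suffices to check basis elements. The claim is immediate for $ug$, for $u\mathbf x_\iota$ and for $\tau\in T$. For any other irreducible monomial $y$, the monomial $ay$ is irreducible, lies outside $T$, and has index different from $\iota$. Both sides are then zero.

*The three properties.* Put $e_\rho=\varphi(\mathbf x_\rho)$. By the claim, the coefficient of $u$ in $a_\rho$ is the $p$-coordinate of $\varphi(u\mathbf x_\rho)$. This gives (b) and the weak inequality in (c).

For $g\in\mathcal L$, the sum $\sum_\rho(ug_\rho)(a_\rho)$ is the $p$-coordinate of $\varphi(ug)$. It is zero, since $\varphi$ vanishes on $F\mathcal B$ and in high grades. This proves (a).

Finally, let $|u|=s_\iota-s_\rho-d(p)$. A contribution to the $p$-coordinate of $\varphi(u\mathbf x_\rho)$ must come from a basis element $u'\mathbf x_\iota\ge u\mathbf x_\rho$ with $|u'|\le-d(p)$. The two monomials then have the same grade, which forces $\iota\le\rho$. This proves the strict inequality. ∎

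### 5.5 Separators exist at every level

**Proposition 16.** For every $j\le h$, there is a $j$-separator outside $P$.

*Proof.* By (P2) with $\mu=1$ and by (O1), some word of length two lies outside $P$. It is a $0$-separator, with a bridge of one state.

Given a $(j-1)$-separator outside $P$, construct $\Gamma$, $\mathcal L$ and $\mathcal R$ as in Section 5.3. Apply Lemma 15 to $\mathcal L$, with $s_\rho=K|\rho|$. Apply its mirror image to $\mathcal R$, with $s_\kappa=-K|\kappa|$ and the reverse order on $\mathcal I$. The mirror image reverses words and transitions, and replaces each time $d$ by $\Delta-d$.

Since $|\mathcal L|+|\mathcal R|<|\mathcal I|$, some index $\iota$ is admissible in both applications. By (2), $\gamma_{\iota\iota}\notin P$, and its degree is $\Delta$. We show that it is a $j$-separator.

Let $(L,l,R,r)$ be given. The two applications extend $L$ and $R$ by boundedly many states. They provide:

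- vectors $e_\rho$ on the left, supported on times at most $K|\iota|-K|\rho|$;
- vectors $e'_\kappa$ on the right, supported on times at least $\Delta+K|\iota|-K|\kappa|$.

For each $\rho,\kappa$ and each word $w$ of $\Gamma_{\rho\kappa}$, add a path spelling $w$, weighted by its coefficient. Its first transition leaves each state $q$ with the additional factor $e_\rho(q)$. Its last transition enters each state $q'$ with the additional factor $e'_\kappa(q')$. Give its $s$-th internal state the time $K|\iota|-K|\rho|+s$. All transitions advance time, because $2\le|w|\le\Delta+K|\rho|-K|\kappa|$.

Let $\Omega$ consist of all the added states. Their number and their times are bounded independently of $L$ and $R$. We obtain a split test in which, for $p\in L$ and $q\in R$,
$$\langle p,q\rangle=\sum_{\rho,\kappa}a_\rho\Gamma_{\rho\kappa}b_\kappa ,$$
where $a$ and $b$ come from Lemma 15 and its mirror image. By Lemma 14, this test is $j$-opaque.

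The degrees of the three factors of a summand are bounded by
$$K|\iota|-K|\rho|-d(p),\qquad \Delta+K|\rho|-K|\kappa|,\qquad d(q)-\Delta-K|\iota|+K|\kappa| .$$
These bounds add up to $d(q)-d(p)$. By Lemma 15(c), only summands with $\rho\ge\iota\ge\kappa$ contribute to $\mathrm{top}(p,q)$. By (2), all these contributions lie in $P$, except the one with $\rho=\kappa=\iota$. By Lemma 15(b), that contribution is $\mathrm{top}(p,l)\,\gamma_{\iota\iota}\,\mathrm{top}(r,q)$. ∎

**Proposition 17.** There is no $\infty$-obstruction over any field containing $\mathbb Q$.

*Proof.* Suppose that $\mathfrak r$ is one. Let $\gamma\notin P$ be an $h$-separator. Take $K$ from (P3) and $C$ from Lemma 13. Lemma 11 gives $N>(n+1)C+1$ and a sequence $z$ in $(\gamma)_K$ such that, for all $s$,
$$z[s,N]\notin P,\qquad z[s,e]\in P\ \text{ for } e>N .$$
For $C<\alpha<N$, property (P2) gives a homogeneous $\theta_\alpha$ with
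$$\theta_\alpha z[-\alpha,N]\notin\mathfrak r,\qquad\theta_\alpha P_{\le2NK}\subseteq\mathfrak r .$$

Take the left and right parts of the ladder of $z$ and $N$. For each such $\alpha$, add a state $p_\alpha$ to the left part and join it to $l_\alpha$ by $\theta_\alpha$. If $\theta_\alpha$ has degree zero, normalise it to $1$ and put $p_\alpha=l_\alpha$. Now insert an opaque bridge for $z_0$ of size at most $C$.

A transition that enters $\Omega$ and advances time by one starts at time at least $-C-1$. The states added for $\theta_\alpha$ have times below $-K\alpha\le-C-1$. Every path contributing to $\mathrm{top}(p_\alpha,r_\beta)$ therefore passes through $l_\alpha$. Hence
$$\mathrm{top}(p_\alpha,r_\beta)=\theta_\alpha\,\mathrm{top}(l_\alpha,r_\beta)\ \in\ \theta_\alpha\, z[-\alpha,\alpha+\beta+1]+\theta_\alpha P_{\le2NK}.$$

Put $q_\alpha=r_{N-1-\alpha}$. Then $\mathrm{top}(p_\alpha,q_{\alpha'})$ lies in $\mathfrak r$ for $\alpha>\alpha'$, and outside $\mathfrak r$ for $\alpha=\alpha'$. There are $N-1-C>nC\ge n|\Omega|$ values of $\alpha$. After shifting all times to make them non-negative, this contradicts (O3). ∎

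## 6 Multiplicity equivalence is decidable for grammars of finite index

**Theorem 18.** It is decidable whether two weighted grammars of finite index define the same series.

*Proof.* Compare the two series on the empty word, and apply Lemma 2. It remains to decide whether $f=0$.

For finite $J$, the existence of a $J$-obstruction over $\mathbb C$ is expressed by a computable first-order sentence in the language of fields. Indeed, each $\mathfrak r_i$ is the kernel of a square matrix of size $|\Sigma|^i$. The tests in (O3) have finitely many shapes, with weights ranging over the field. Their opacity involves only the rational numbers $[\![A]\!](w)$ with $|w|\le J$. The first-order theory of algebraically closed fields of characteristic zero is decidable [25], so we can decide this sentence.

Suppose that a $J$-obstruction exists over $\mathbb C$ for every finite $J$. Let $\mathbb K$ be an ultrapower of $\mathbb C$ by a non-principal ultrafilter on the values of $J$. Take the ultraproduct of the obstructions in each degree. Every instance of (O1)–(O3) with bounded degrees and sizes is first-order and holds for all large $J$. By Łoś's theorem [25], we obtain an $\infty$-obstruction over $\mathbb K$. This contradicts Proposition 17.

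The algorithm therefore tries $J=1,2,\dots$ until it finds a value with no $J$-obstruction. By Proposition 9, either $f=0$ or $f$ is non-zero on a word shorter than $J$. The algorithm evaluates $f$ on all such words. ∎

**Corollary 19.** The following problems are decidable:

(a) multiplicity equivalence of grammars of finite index in which every word has finitely many derivation trees;

(b) language equivalence of unambiguous grammars of finite index;

(c) given two arbitrary grammars in Chomsky normal form and a number $k$, whether every word has the same number of derivation trees of Strahler number at most $k$ in both.

*Proof.* For (a) and (b), give every rule weight $1$. The series of an unambiguous grammar is the characteristic function of its language. For (c), annotate each nonterminal with the Strahler number of its subtree, as in [9]. The annotated grammar has finite index, and its trees correspond bijectively to those being counted. ∎

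## 7 Conclusions and open questions

We have decided multiplicity equivalence for grammars of finite index, and with it language equivalence for the unambiguous ones. The argument depends on keeping the two semantic steps apart. A bridge preserves the top part of the intermediate semantics modulo $P$, while it forces the concrete semantics to vanish.

The problem for unrestricted grammars remains open. Finite index enters our proof through the rationality of the matrices $Y_A$ in Lemma 7, and through the induction on levels that rests on (★). In an expansive grammar, each of the three ladders can contain a closed node of the highest level, and Lemma 14 no longer applies. It would be interesting to know whether separators still exist in that case.

Our algorithm terminates by compactness, and we obtain no complexity bound. Another question is therefore whether a shortest distinguishing word always has elementary length in the size of the two grammars.

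## References

1. A. Achilleos and A. Chalki. Counting computations with formulae: logical characterisations of counting complexity classes. arXiv:2304.10334, 2023.
2. B. S. Baker and R. V. Book. Reversal-bounded multipushdown machines. *J. Comput. Syst. Sci.* 8, 1974.
3. N. Balaji, L. Clemente, K. Nosan, M. Shirmohammadi and J. Worrell. Multiplicity problems on algebraic series and context-free grammars. *LICS*, 2023. arXiv:2304.14145.
4. H. Bart, I. Gohberg and M. A. Kaashoek. *Minimal Factorization of Matrix and Operator Functions*. Birkhäuser, 1979.
5. A. Bogdanov and H. Wee. More on noncommutative polynomial identity testing. *CCC*, 2005.
6. N. Chomsky and M.-P. Schützenberger. The algebraic theory of context-free languages. In *Computer Programming and Formal Systems*, 1963.
7. L. Clemente. On the complexity of the universality and inclusion problems for unambiguous context-free grammars. arXiv:2008.04667, 2020.
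8. P. M. Cohn. *Free Ideal Rings and Localization in General Rings*. Cambridge University Press, 2006.
9. J. Esparza, M. Luttenberger and M. Schlund. A brief history of Strahler numbers. *LATA*, 2014.
10. V. Forejt, P. Jančar, S. Kiefer and J. Worrell. Language equivalence of probabilistic pushdown automata. *Inf. Comput.* 237, 2014.
11. P. Gastin and B. Monmege. A unifying survey on weighted logics and weighted automata. *Soft Computing* 22, 2018.
12. S. Ginsburg and E. H. Spanier. Derivation-bounded languages. *J. Comput. Syst. Sci.* 2, 1968.
13. T. Harju and J. Karhumäki. The equivalence problem of multitape finite automata. *Theor. Comput. Sci.* 78, 1991.
14. W. Kuich. On the multiplicity equivalence problem for context-free grammars. In *Results and Trends in Theoretical Computer Science*, 1994.
15. J. Lewin. Free modules over free algebras and free group algebras: the Schreier technique. *Trans. Amer. Math. Soc.* 145, 1969.
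16. N. Limaye, G. Malod and S. Srinivasan. Lower bounds for non-commutative skew circuits. *Theory of Computing* 12, 2016.
17. V. Makarov. Why the equivalence problem for unambiguous grammars has not been solved back in 1966? arXiv:2212.03786, 2022.
18. N. Nisan. Lower bounds for non-commutative computation. *STOC*, 1991.
19. D. Raz. Deciding multiplicity equivalence for certain context-free languages. *Developments in Language Theory*, 1993.
20. M.-P. Schützenberger. On the definition of a family of automata. *Inf. Control* 4, 1961.
21. A. L. Semenov. Algorithmic problems for power series and context-free grammars. *Soviet Math. Dokl.* 14, 1973.
22. G. Sénizergues. L(A)=L(B)? Decidability results from complete formal systems. *Theor. Comput. Sci.* 251, 2001.
23. L. G. Valiant. The equivalence problem for deterministic finite-turn pushdown automata. *Inf. Control* 25, 1974.
24. J. Worrell. Revisiting the equivalence problem for finite multitape automata. *ICALP*, 2013.
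25. D. Marker. *Model Theory: An Introduction*. Springer, 2002.
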